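\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bG}{{\mathbf G}}
\title{Semi-linear representations of $PGL$ via transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $L$ be the function field of ${\mathbb P}^n_k$, where $n\ge 2$ and
$k$ has characteristic zero. Assuming that $k$ has enough roots of unity,
Rovinsky proved that a finite-dimensional $L$-semi-linear representation
of $G={\rm PGL}_{n+1}k$ which extends to ${\rm End}(L/k)$ is the generic
fibre of a coherent $G$-sheaf, and that this sheaf is equivariant when
$k$ is generated by iterated radicals.

We give a short algebraic proof. The stalk of the sheaf at a prime
divisor is obtained by iterating any transvection that moves the divisor.
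This uses neither the roots of unity nor the extension to
${\rm End}(L/k)$. Equivariance follows for every $k$ algebraic over
${\mathbb Q}$, and requires only one transformation outside $G$.
\end{abstract}
\maketitle

\parskip 2mm
\section{Introduction}

Throughout, $k$ is a field of characteristic zero, $n\ge 2$,
$X={\mathbb P}^n_k$ and $L=k(X)$. We write $\bG$ for the algebraic
$k$-group ${\rm PGL}_{n+1}$, and $G=\bG(k)$ for the abstract group of its
points. The group $G$ is Zariski dense in $\bG$, and it acts on $L$ by
$gf=f\circ g^{-1}$.

By a {\sl semi-linear representation} of a monoid
$H\subseteq{\rm End}(L/k)$ we mean a finite-dimensional $L$-space $V$
with an additive action of $H$ satisfying $h(fv)=hf\cdot hv$. The
identity must act trivially. This is automatic for the non-degenerate
representations of \cite{R1}, where all elements act injectively.

A $G$-{\sl sheaf} is an $\cO_X$-module $\cV$ with isomorphisms
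$\cV\to g^{\ast}\cV$, $g\in G$, compatible with products. Equivalently,
one is given semi-linear bijections $g:\cV(U)\to\cV(gU)$ compatible with
products and with restrictions. A coherent $G$-sheaf is
{\sl equivariant} if it is a vector bundle and the action of $G$ on its
total space comes from an algebraic action of $\bG$.

\subsection{} The main theorem of Rovinsky's paper
\cite[Theorem 6.5]{R1} assumes that $k$ contains all $\ell$-primary roots
of unity for some $\ell\ge 2$. It says that a non-degenerate semi-linear
representation of ${\rm End}(L/k)$, restricted to $G$, is the generic
fibre of a coherent $G$-sheaf, which is equivariant if $k=k_{\infty}$.
Here $k_{\infty}$ is the subfield obtained from ${\mathbb Q}$ by
repeatedly adjoining all radicals that lie in $k$. The sheaf depends on
the $G$-representation through a fully faithful functor.

We prove this in a stronger form (Theorem \ref{main}). For every $k$,
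{\sl all} semi-linear representations of $G$ come from coherent
$G$-sheaves, and the two categories are equivalent. The sheaf is
equivariant as soon as $k$ is algebraic over ${\mathbb Q}$ and the
representation extends to the group generated by $G$ and the monomial
substitution $x\mapsto xy$.

The sheaf is built as follows. A basis of $V$ spans a lattice $E_D$ at
each prime divisor $D$, and any given $g\in G$ respects all but finitely
many of these lattices. So if $D$ has an infinite $g$-orbit, the sequence
$g^{-m}E_{g^mD}$ stabilizes. Under a mild condition, commuting elements
give the same limit (Lemma \ref{commute}). For $n\ge 2$ there are enough
commuting transvections to conclude that all transvections moving $D$
give the same limit (Lemma \ref{indep}). These limits are the stalks of
the sheaf (\S\ref{glue}). For equivariance we twist the sheaf until it is
globally generated, and check that root subgroups and tori act
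algebraically on its sections (\S\ref{alg}). Only textbook facts on
coherent sheaves and matrix groups are used.

\subsection{} The proof in \cite{R1}, the only earlier one known to us,
starts from the torus. It classifies semi-linear representations of the
substitutions $t\mapsto t^p$ over $k((t))$, passes to $k(t)$ by analytic
continuation, and then to $n$ variables by induction (\S\S4--5 there). It
reaches the translations by solving a matrix functional equation (\S6
there). None of these steps is needed here. The sequel \cite{R2} takes
the sheaf from \cite{R1}, and uses a theorem of Borel and Tits \cite{BT}
to prove equivariance of the irreducible objects.

Several of our ingredients have precedents. Pushing singularities along
orbits, and comparing the results for commuting operators, is a method of
the theory of difference equations. See Sch\"afke--Singer \cite{SS} and
the account in \cite{dSG}, whose results are close to the one-variable
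step of \cite{R1}. Lemma \ref{commute} is a variant of the fact that
${\mathbb Z}^2$ has one end. Cantat and Cornulier \cite{CC} use
group-theoretic properties of this kind to make almost invariant sets of
hypersurfaces invariant. The group generated by a torus and
$x\mapsto xy$ serves in \cite[Lemme 5.2]{CD} and
\cite[Proposition 2.5]{C} to exclude linear representations of the
Cremona group. Extracting a field embedding from the action of a torus on
a root subgroup is a classical device, cf.~\cite{BT}. Finally, three
standard arguments used below also occur in \cite{R1}: the permutation of
eigenvalues (Lemma 5.3 there), the passage from subgroups to their
products (Lemma 6.4), and the use of sections of a twist (the remark
after Theorem 6.5).

\section{Local problem: a lattice at each divisor} \label{local}

Let $V$ be a semi-linear representation of $G$, with a fixed basis
$e_1,\dots,e_N$. For a prime divisor $D$ of the $k$-scheme $X$, let
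$\cO_D\subset L$ be its discrete valuation ring. A {\sl lattice} at $D$
is the $\cO_D$-span of a basis of $V$. Put $E_D=\bigoplus_i\cO_De_i$.

For $g\in G$, the lattice $gE_D$ is the $\cO_{gD}$-span of the basis
$ge_1,\dots,ge_N$. A matrix in ${\rm GL}_NL$ belongs to
${\rm GL}_N\cO_D$ for all but finitely many $D$. Hence the set
$$\Sigma_g:=\{D~|~gE_D\neq E_{gD}\}$$ is finite.

Suppose that the $g$-orbit of $D$ is infinite. The lattices
$g^{-m}E_{g^mD}$ and $g^{-m-1}E_{g^{m+1}D}$ at $D$ are equal unless
$g^mD\in\Sigma_g$, and this happens for only finitely many $m$. So we
can define
$$\Lambda_D(g):=g^{-m}E_{g^mD}\qquad\mbox{for $m\gg 0$},$$
and we have
\begin{equation}\label{unchanged}
\Lambda_D(g)=E_D\quad\mbox{if $g^mD\notin\Sigma_g$ for all $m\ge 0$.}
\end{equation}
Let $h\in G$. For $m\gg 0$ one has $g^mD\notin\Sigma_h$, so
$hg^{-m}E_{g^mD}=(hgh^{-1})^{-m}E_{hg^mD}$. In other words,
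\begin{equation}\label{conj}
h\Lambda_D(g)=\Lambda_{hD}(hgh^{-1}).
\end{equation}

\begin{lemma}\label{commute} Let $g,h\in G$ commute. Suppose that
$g^ah^bD\neq D$ for all integers $a,b\ge 0$, not both zero. Then
$\Lambda_D(g)=\Lambda_D(h)$. \end{lemma}
{\it Proof.} By assumption, distinct points in a fibre of the map
$(a,b)\mapsto g^ah^bD$ on ${\mathbb Z}_{\ge 0}^2$ are incomparable in the
coordinatewise order. So the fibres are finite: if $(a_0,b_0)$ lies in a
fibre, its other points have $a<a_0$ or $b<b_0$, and each row or column
contains at most one of them.

Choose $m$ such that $g^ah^bD\notin\Sigma_g\cup\Sigma_h$ whenever
$a+b\ge m$, and put $M(a,b)=g^{-a}h^{-b}E_{g^ah^bD}$. Then
$$M(a+1,b)=M(a,b)=M(a,b+1)\qquad\mbox{for $a+b\ge m$.}$$
The part $a+b\ge m$ of the quadrant is connected by unit steps, so $M$ is
constant on it. Its values on the two axes are $\Lambda_D(g)$ and
$\Lambda_D(h)$. \qed

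\vspace{3mm}

Regard $X$ as the space of lines in $Q=k^{n+1}$. For $p\in Q$ and a
linear form $\varphi$ with $\varphi(p)=0$, let $\tau(p,\varphi)\in G$ be
the {\sl transvection} $z\mapsto z+\varphi(z)p$. The set of transvections
is stable under inversion and conjugation, and
$$\tau(p,\varphi)\tau(p,\psi)=\tau(p,\varphi+\psi),\qquad
\tau(p,\varphi)\tau(q,\varphi)=\tau(p+q,\varphi).$$

Let $F$ be an irreducible form defining $D$, and $\partial_pF$ its
derivative in the direction $p$. We claim that
\begin{equation}\label{moves}
\tau(p,\varphi)D=D\quad\Longleftrightarrow\quad
\varphi\cdot\partial_pF=0.
\end{equation}
Indeed, a transvection acts unipotently on the forms of a given degree,
so if it fixes $D$ then it fixes $F$. In that case the polynomial
$F(z+s\varphi(z)p)-F(z)$ in $s$ vanishes at all integers, and its linear
coefficient $\varphi\cdot\partial_pF$ is zero. Conversely, if
$\varphi=0$ or $\partial_pF=0$, this polynomial is zero.

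Since $\tau(p,\varphi)^m=\tau(mp,\varphi)$, it follows that $D$ has an
infinite orbit under any transvection that moves it. Such transvections
exist, because some partial derivative of $F$ is non-zero.

\begin{lemma}\label{indep} The lattice $\Lambda_D:=\Lambda_D(\tau)$ is
the same for all transvections $\tau$ moving $D$. One has
$g\Lambda_D=\Lambda_{gD}$ for all $g\in G$. \end{lemma}
{\it Proof.} Fix $p$ with $\partial_pF\neq 0$, and let $\varphi,\psi$ be
non-zero linear forms vanishing at $p$. If they are linearly independent,
then $\tau(p,\varphi)^a\tau(p,\psi)^b=\tau(p,a\varphi+b\psi)$ moves $D$
for $(a,b)\neq(0,0)$, by (\ref{moves}). Lemma \ref{commute} gives
$\Lambda_D(\tau(p,\varphi))=\Lambda_D(\tau(p,\psi))$. If they are
proportional, compare both with a third form; the forms vanishing at $p$
make up a space of dimension $n\ge 2$. Thus
$\Lambda^p:=\Lambda_D(\tau(p,\varphi))$ does not depend on $\varphi$. As
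$\tau(-p,\varphi)=\tau(p,-\varphi)$, we also get
$\Lambda^{-p}=\Lambda^p$.

Now let $\partial_pF$ and $\partial_qF$ both be non-zero. Replacing $q$
by $-q$ if necessary, we may assume that $\partial_qF$ is not a negative
rational multiple of $\partial_pF$. Since $\dim Q\ge 3$, some
$\varphi\neq 0$ vanishes at $p$ and at $q$. By (\ref{moves}),
$\tau(p,\varphi)^a\tau(q,\varphi)^b=\tau(ap+bq,\varphi)$ moves $D$ for
all $a,b\ge 0$, not both zero. Lemma \ref{commute} gives
$\Lambda^p=\Lambda^q$.

The last assertion follows from (\ref{conj}), because $g\tau g^{-1}$ is
a transvection moving $gD$. \qed

\section{Gluing the lattices} \label{glue}

\begin{lemma}\label{finite} One has $\Lambda_D=E_D$ for all but finitely
many $D$. \end{lemma}
{\it Proof.} Choose a basis $p_0,\dots,p_n$ of $Q$ and non-zero linear
forms $\varphi_i$ with $\varphi_i(p_i)=0$. By (\ref{moves}), every $D$ is
moved by some $\tau(p_i,\varphi_i)$. So it is enough to consider the
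divisors moved by a single transvection $\tau$.

For such a divisor $\Lambda_D=\Lambda_D(\tau)=\Lambda_D(\tau^{-1})$. If
this differs from $E_D$, then by (\ref{unchanged}) there are $a,b\ge 0$
with
$$D':=\tau^aD\in\Sigma_{\tau},\qquad
D'':=\tau^{-b}D\in\Sigma_{\tau^{-1}}.$$
There are finitely many possible pairs $(D',D'')$. Each pair determines
$a+b$, since $D'=\tau^{a+b}D''$ and the orbit is infinite. So each pair
leaves finitely many possibilities for $D$. \qed

\begin{proposition}\label{equiv} Coherent $G$-sheaves on $X$ are locally
free. Taking the generic fibre is an equivalence from the category of
coherent $G$-sheaves to that of semi-linear representations of $G$.
\end{proposition}
{\it Proof.} Given $V$, define an $\cO_X$-submodule $\cV$ of the constant
sheaf $V$ by
$$\cV(U)=\{v\in V~|~v\in\Lambda_D\mbox{ for all $D$ meeting $U$}\},
\qquad U\neq\emptyset.$$
Let $U$ be affine and $0\neq f\in\cO(U)$. Then $\cV(U_f)=\cV(U)[1/f]$,
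because a high power of $f$ takes a given vector into $\Lambda_D$ for
each of the finitely many $D$ along which $f$ vanishes in $U$. So $\cV$
is quasi-coherent. By Lemma \ref{finite}, there is an effective divisor
$\Delta$ such that
$$\bigoplus_i\cO_X(-\Delta)e_i\subseteq\cV\subseteq
\bigoplus_i\cO_X(\Delta)e_i.$$
Hence $\cV$ is coherent, with generic fibre $V$. By Lemma \ref{indep},
$g\cV(U)=\cV(gU)$, so $\cV$ is a $G$-sheaf.

As $G$ is dense in $\bG$ and $\bG$ is transitive on $X$, the only
non-empty $G$-stable open subset of $X$ is $X$ itself. Applied to the
locus where a coherent $G$-sheaf is locally free, this proves the first
assertion. A $G$-morphism between the generic fibres of $\cV$ and $\cV'$
is then a $G$-invariant rational section of the vector bundle
${\mathcal H}om(\cV,\cV')$. Its domain of definition is $G$-stable, so it
extends uniquely to a morphism of $G$-sheaves. \qed

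\section{Algebraic extensions of ${\mathbb Q}$: algebraicity of the
action} \label{alg}

Choose affine coordinates $x,y,x_3,\dots,x_n$ on $X$. For
$t\in k^{\times}$ and $c\in k$ define $k$-automorphisms of $L$ by
$$\alpha_t:x\mapsto tx,\qquad\beta_t:y\mapsto ty,\qquad
u_c:x\mapsto x+c,\qquad\theta:x\mapsto xy,$$
each fixing the remaining coordinates. The first three lie in $G$. Let
$G^+\subseteq{\rm Aut}(L/k)$ be the group generated by $G$ and $\theta$.
Evaluating on the coordinates, one finds
\begin{equation}\label{rel}
\alpha_t^{-1}u_c\alpha_t=u_{tc},\qquad
\theta^{-j}\beta_t\theta^j=\alpha_t^j\beta_t\quad(j\in{\mathbb Z}).
\end{equation}

In this section $k$ is algebraic over ${\mathbb Q}$, $V$ is a semi-linear
representation of $G^+$, and $W\subseteq V$ is a finite-dimensional
$G$-stable $k$-subspace spanning $V$ over $L$. We shall show that the
representation $\rho:G\to{\rm GL}(W)$ is algebraic.

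A bar denotes $\otimes_k\overline{k}$, with $G^+$ acting trivially on
$\overline{k}$. Thus $\overline{V}$ is finite-dimensional over the field
$\overline{L}=\overline{k}(x,y,x_3,\dots,x_n)$. Call a character
$\chi:k^{\times}\to\overline{k}^{\times}$ a {\sl weight} if there is a
non-zero $w\in\overline{W}$ with $\alpha_tw=\chi(t)w$ for all $t$.

\begin{lemma}\label{weights} For every weight $\chi$ there are integers
$d\neq 0$ and $e$ such that $\chi(t)^d=t^e$ for all $t\in k^{\times}$.
\end{lemma}
{\it Proof.} The commuting operators $\beta_t$ preserve the
$\chi$-eigenspace in $\overline{W}$. So it contains a vector $w\neq 0$
with $\beta_tw=\eta(t)w$ for some character $\eta$. By (\ref{rel}), the
non-zero vectors $w_j:=\theta^jw\in\overline{V}$ satisfy
$\beta_tw_j=\chi(t)^j\eta(t)w_j$.

Take a non-trivial relation $\sum_jf_jw_j=0$ over $\overline{L}$ with as
few terms as possible, scaled so that $f_i=1$ for some $i$. Applying
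$\chi(t)^{-i}\eta(t)^{-1}\beta_t$ gives a relation among the same
vectors, again with coefficient $1$ at $w_i$. By minimality the two
relations coincide, that is, $\beta_tf_j=\chi(t)^{i-j}f_j$. Pick
$j\neq i$ with $f_j\neq 0$, and let $e$ be the order of $f_j$ along
$y=0$. Comparing the lowest terms in $y$, we get $\chi(t)^{i-j}=t^e$.
\qed

\begin{lemma}\label{root} The entries of $\rho(u_c)$ are polynomials in
$c$. \end{lemma}
{\it Proof.} By (\ref{rel}), $u_c$ is conjugate in $G$ to $u_c^m$ for
every $m\ge 1$. So $\lambda\mapsto\lambda^m$ permutes the eigenvalues of
$\rho(u_c)$. Taking $m=2$ shows that they are roots of unity, and taking
a common multiple of their orders shows that they equal $1$. Therefore
$R(c):=\log\rho(u_c)$ is defined, nilpotent, and additive in $c$.

Let ${\mathfrak n}\subseteq{\rm End}\,\overline{W}$ be the
$\overline{k}$-span of all $R(c)$. Define operators on ${\mathfrak n}$ by
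$A_tZ=\rho(\alpha_t)^{-1}Z\rho(\alpha_t)$ for $t\neq 0$, and $A_0=0$.
Then $A_tR(c)=R(tc)$ by (\ref{rel}), so $t\mapsto A_t$ is a ring
homomorphism $k\to{\rm End}\,{\mathfrak n}$. In particular, $A_t$ is
annihilated by the minimal polynomial of $t$ over ${\mathbb Q}$, which
has simple roots. Hence the commuting operators $A_t$ are simultaneously
diagonalizable.

Let $Z\neq 0$ be a common eigenvector, say $A_tZ=\sigma(t)Z$. Then
$\sigma:k\to\overline{k}$ is a field embedding. The space $\overline{W}$
is the direct sum of the generalized eigenspaces of the family
$(\alpha_t)$, and $Z$ maps the one with character $\chi$ into the one
with character $\chi/\sigma$. So $\sigma|_{k^{\times}}$ is a ratio of two
weights. By Lemma \ref{weights}, there are integers $d\ge 1$ and $e$ with
$\sigma(t)^d=t^e$ for all $t\neq 0$. Setting $t=2$ gives $e=d$. It
follows that $(\sigma(t)+m)^d=(t+m)^d$ for all $m\in{\mathbb Z}$, and the
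coefficients of $m^{d-1}$ give $\sigma(t)=t$.

Thus $A_t$ is the scalar $t$. So $R(c)=A_cR(1)=cR(1)$, and
$\rho(u_c)=\exp(cR(1))$. \qed

\begin{lemma}\label{torus} The entries of $\rho(\beta_t)$ are Laurent
polynomials in $t$. \end{lemma}
{\it Proof.} The element $\gamma_t:=\alpha_t^{-1}\beta_t$ is represented
by the matrix ${\rm diag}(t,t^{-1},1,\dots,1)$. Every root subgroup of
$G$ is conjugate to $(u_c)_{c\in k}$. So Lemma \ref{root} and the identity
$$\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}=
\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-t^{-1}&1\end{pmatrix}
\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
show that $t\mapsto\rho(\gamma_t)$ is an algebraic representation of
${\mathbb G}_m$. Hence $W$ is spanned by vectors $w$ with
$\gamma_tw=t^mw$, for various $m\in{\mathbb Z}$. The corresponding
vectors $y^{-m}w$ are fixed by all $\gamma_t$, and they span $V$ over
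$L$. By (\ref{rel}), $\gamma_t=\theta\beta_t\theta^{-1}$. Applying
$\theta^{-1}$, we obtain a basis of $V$ fixed by all $\beta_t$.

Use this basis to write $V=L^N\subset K((y))^N$, where
$K=k(x,x_3,\dots,x_n)$. Then $\beta_t$ multiplies the coefficient of
$y^i$ by $t^i$. As $\dim_kW<\infty$, the truncation
$W\to\bigoplus_{|i|\le r}K^Ny^i$ is injective for large $r$. It commutes
with all $\beta_t$, so $W$ is a direct sum of subspaces on which
$\beta_t$ acts as $t^i$, $|i|\le r$. \qed

\begin{proposition}\label{algebraic} The representation $\rho$ comes from
a homomorphism of algebraic $k$-groups $\bG\to{\rm GL}(W)$.
\end{proposition}
{\it Proof.} By Gauss decomposition, multiplication identifies the
product of the lower root subgroups, $n$ diagonal conjugates of
$(\beta_t)$, and the upper root subgroups with a dense open subset
$B\subset\bG$. By Lemmas \ref{root} and \ref{torus}, $\rho$ is given on
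$B(k)$ by a morphism $B\to{\rm GL}(W)$. The same then holds for every
translate $gB$, $g\in G$. Since $G$ is dense, these translates cover
$\bG$, the morphisms agree on overlaps, and the resulting morphism is a
homomorphism. \qed

\section{Main theorem}

\begin{theorem}\label{main} Let $k$ be a field of characteristic zero,
$n\ge 2$, and $V$ a finite-dimensional semi-linear representation of
$G={\rm PGL}_{n+1}k$ over $L=k({\mathbb P}^n_k)$.
\begin{enumerate}
\item $V$ is the generic fibre of a coherent $G$-sheaf $\cV$ on
${\mathbb P}^n_k$. This sheaf is locally free, and $V\mapsto\cV$ is an
equivalence with the category of coherent $G$-sheaves.
\item If $k$ is algebraic over ${\mathbb Q}$ and $V$ extends to a
semi-linear representation of $G^+$, then $\cV$ is equivariant.
\end{enumerate}
In particular, the restriction to $G$ of a non-degenerate
finite-dimensional semi-linear representation of ${\rm End}(L/k)$ is the
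generic fibre of a coherent $G$-sheaf, equivariant if $k=k_{\infty}$.
\end{theorem}
{\it Proof.} Part (1) is Proposition \ref{equiv}.

For (2), note that the ample line bundle $(\Omega^n_{X/k})^{-1}$ is
equivariant, and its generic fibre is a semi-linear representation of
${\rm Aut}(L/k)$. Twisting $\cV$ by its powers therefore affects neither
the hypothesis nor the conclusion. So we may assume that $\cV$ is
generated by $W:=\Gamma(X,\cV)$.

The $k$-space $W$ is finite-dimensional, $G$-stable, and spans $V$. By
Proposition \ref{algebraic}, the diagonal action of $G$ on $W\times X$
comes from an algebraic action of $\bG$. The evaluation map
$W\otimes_k\cO_X\to\cV$ is a surjection of $G$-sheaves. Its kernel is a
subbundle, whose total space is a $G$-stable closed subvariety of
$W\times X$. By density it is $\bG$-stable. Hence $\bG$ acts
algebraically on the quotient bundle $\cV$, inducing the given action of
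$G$.

The last assertion follows because $G^+\subset{\rm End}(L/k)$ and
$k_{\infty}$ is algebraic over ${\mathbb Q}$. \qed

\vspace{3mm}

{\it Remarks.} 1. The extension hypothesis in (2) cannot be omitted
(compare the remark ending \S1 of \cite{R2}). Let $\sigma\neq{\rm id}$ be
an automorphism of $k$, and let $G$ act on $W=\mathfrak{sl}_{n+1}k$ by
$g\mapsto{\rm Ad}(\sigma g)$. This representation differs from ${\rm Ad}$
but agrees with it on the dense subgroup ${\rm PGL}_{n+1}{\mathbb Q}$, so
it is not algebraic. It is the space of sections of the $G$-sheaf
$W\otimes_k\cO_X$, which is therefore not equivariant.

2. The hypothesis on $k$ in (2) is also necessary, by an example from
\cite[\S1.1]{R1}. If $k$ is not algebraic over ${\mathbb Q}$, choose a
hyperplane $H\subset\Omega^1_{k/{\mathbb Q}}$. Then ${\rm End}(L/k)$ acts
on $V=\Omega^1_{L/{\mathbb Q}}/(H\otimes_kL)$, and $u_c(dx)-dx=dc$. This
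vanishes in $V$ for all rational $c$ but not for all $c\in k$, so the
action is not algebraic.

\end{document}
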